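\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathfrak G}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bS}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The closure of generalized diffeomorphisms\\ and the depth of the tensor hierarchy}\\[6mm]
{\small\bf Abstract}
\end{center}

We determine how far the generalized Lie derivative of a simply laced extended geometry can be coupled to $d$ external dimensions by adding unconstrained gauge parameters. We allow any number of new parameters, with any symmetry of their lower external indices, and any number of derivatives. Duality covariance is not assumed. We prove that a completion closing through level $\ell$ of the tensor hierarchy exists if and only if the Dynkin diagram, extended by a chain of $\min(\ell,d)$ nodes, is of finite type with an end node of Coxeter label one. For $E_{n(n)}$ with $3\le n\le7$ the condition is $\min(\ell,d)\le 7-n$. This proves the pattern of obstructions anticipated by Aldazabal, Gra\~na, Marqu\'es and Rosabal, and shows that no completion of this kind removes them. In particular, the constrained parameters of Exceptional Field Theory cannot be traded for unconstrained ones.

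{\footnotesize\tableofcontents}

\section{Introduction}

Double Field Theory (DFT) \cite{DFT} merges the diffeomorphisms and the two-form gauge transformations of string theory into one generalized Lie derivative. The construction works for the whole space-time, whatever its dimension. For U-duality the situation is different. The $E_{n(n)}$ generalized Lie derivative \cite{CSW,BCKT} closes for $n\le7$, but it only describes the internal space.

Aldazabal, Gra\~na, Marqu\'es and Rosabal \cite{AGMR} asked whether it can be completed to a single derivative that also contains the external diffeomorphisms and the tensor hierarchy. They built such a derivative for four-dimensional gauged maximal supergravity. Without a compactification ansatz, their completion met an obstruction at the first level of the hierarchy for $E_{7(7)}$, and at the second for $E_{6(6)}$. They expected the same to happen at level $8-n$ for every $E_{n(n)}$, and left open whether further terms could restore closure.

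Much is now known about this level. Exceptional Field Theory (EFT) passes it by means of covariantly constrained fields and parameters \cite{HS,HSdual}. The derivative on the standard $p$-form modules is known to lose its covariance there \cite{CEK}, and the generalized Cartan calculus of \cite{Wang} stops at the same place. The symmetric part of the $E_{7(7)}$ bracket lacks the total derivative form that it has for lower rank, and the usual algebroid description is expected to fail for $n\ge8$ \cite{HMVW}. West proposed gauge transformations based on $E_{11}$ \cite{West}, which close up to constrained, or ancillary, transformations \cite{BKS}. The most general result is due to Cederwall and Palmkvist \cite{CP}. They determined for which Kac-Moody algebras and modules the standard generalized Lie derivative needs ancillary transformations.

These results concern specific brackets on specific modules. They leave room for other parameters, such as mixed symmetry tensors, Stueckelberg pairs or infinite towers, and for terms with more derivatives. The no-go theorems for the dual graviton \cite{BBH} deal with interactions of a given free field, which is a different question. The abstract constructions of tensor hierarchies from Leibniz algebras \cite{Leibniz} do not require the higher parameters to be unconstrained local fields. Moreover, for $n\le6$ a closed completion does exist once the M-theory section is fixed \cite{Baraglia}, so no computation on that section alone can exclude one.

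In this article we treat all these possibilities together and find the exact level at which closure becomes impossible. The main step is to show that any completion contains a Cartan calculus. As for ordinary differential forms, this calculus forces an internal dilatation to have eigenvalues $0$ and $1$. At the critical level, however, closure also forces a parameter with eigenvalue $2$ to be present. This impossibility result is the new part of the work. The matching existence result is obtained from the derivative of \cite{West,CP} by locating its failure of closure level by level.

Section \ref{sec:summary} contains the setup and the main theorem, and Section \ref{sec:roots} two lemmas on roots. The obstruction is proved in Section \ref{sec:nogo}, and the completions are constructed in Section \ref{sec:full}. Section \ref{sec:11d} gives the eleven-dimensional interpretation, and Section \ref{sec:concl} our conclusions.

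\section{Setup and summary of main results}\label{sec:summary}

\subsection{Summary of previous results}

Let $\g$ be a split semisimple simply laced Lie algebra, with roots of norm $2$ and dual bases $t^A,t_A$. The internal coordinates $Y^M$ belong to an irreducible module $R$, whose highest weight $\lambda$ is a minuscule fundamental weight of each simple factor. All weights $\sigma$ of $R$ are then Weyl conjugate to $\lambda$. We denote a weight basis of $R$ by $a_\sigma$ and the dual basis by $k_\sigma$.

For $k\in R^*$ and $a,b\in R$, put $\beta=(\lambda,\lambda)-1$ and
\begin{equation}\label{ZY}
Z(k,a)=-\la k,t^Aa\ra\,t_A+\beta\la k,a\ra\ ,\qquad
Y(k;a,b)=Z(k,a)b+\la k,b\ra a\ .
\end{equation}
This is the universal form of the $Y$-tensor \cite{BCKPS,CP}. In particular,
\begin{equation}\label{eigen}
Z(k_\sigma,a_\sigma)\,a_{\sigma'}=\big(\beta-(\sigma,\sigma')\big)\,a_{\sigma'}\ .
\end{equation}
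With $e^M$ the coordinate basis of $R^*$, the internal generalized Lie derivative is
\begin{equation}
\cL_ab=a^M\partial_Mb+Z(e^M,\partial_Ma)\,b\ .
\end{equation}

A \emph{section} is a subspace $S\subset R^*$ such that $\la q,Y(k;a,b)\ra=0$ for all $k,q\in S$ and all $a,b$. In terms of the action on $R^*$, this reads
\begin{equation}\label{section}
Z(k,a)\cdot q=\la q,a\ra\,k\ .
\end{equation}
A line is a section precisely when it is conjugate to $\mathbb Rk_\lambda$ under the group of $\g$ \cite{CP}. For our choice of $\lambda$, the internal derivative closes whenever all internal momenta lie in a section \cite{CP}.

Now add external coordinates $x^\mu$, $\mu=1,\dots,d$, and let $T$ be the external tangent space, with basis $e_\mu$. The starting point of \cite{AGMR} is the following derivative on $T\oplus R$:
\begin{equation}\label{canonical}
\begin{aligned}
(\hat\cL_UV)^\mu&=U^\nu\partial_\nu V^\mu-V^\nu\partial_\nu U^\mu+U^N\partial_NV^\mu-V^N\partial_NU^\mu\ ,\\
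(\hat\cL_UV)^M&=U^\nu\partial_\nu V^M-V^\nu\partial_\nu U^M+(\cL_UV)^M\ .
\end{aligned}
\end{equation}
It does not close unless $Y=0$, and the tensor hierarchy is introduced to correct it.

\subsection{Summary of new results}

We call a \emph{completion} of (\ref{canonical}) a derivative with the following four properties.
\begin{itemize}
\item[(C1)] The parameters take arbitrary values in a real vector space $\bE=T\oplus R\oplus W$, possibly of infinite dimension. The new components $W$ carry at least one lower external index and no upper one. Precisely, $W$ is graded by a multidegree $m\in\mathbb N^d\setminus\{0\}$, where $m_\mu$ counts the indices equal to $\mu$. We give $R$ multidegree $0$, and $e_\mu$ multidegree $-\varepsilon_\mu$, where $\varepsilon_\mu$ is the $\mu$-th unit vector.
\item[(C2)] The derivative has the form
\begin{equation}\label{general}
\hat\cL_UV=U^\mu\partial_\mu V+U^M\partial_MV+\cA(U)V\ ,
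\end{equation}
where $\cA$ is a linear differential operator with constant coefficients and values in ${\rm End}\,\bE$. It may have any order, or be a formal series acting on polynomials. Each term conserves the multidegree when $\partial_\mu$ is counted as $\varepsilon_\mu$.
\item[(C3)] Constant parameters in $T\oplus R$ generate translations, that is, $\cA$ vanishes on them. The vector $x^\mu e_\mu$ (no sum) generates the usual dilatation, that is, $\cA(x^\mu e_\mu)$ is multiplication by $m_\mu$.
\item[(C4)] For $U,V$ valued in $T\oplus R$, the components of $\hat\cL_UV$ in $T\oplus R$ are (\ref{canonical}).
\end{itemize}
The space $W$ and the operator $\cA$ are fixed before a section is chosen. This is what we mean by unconstrained parameters. We do not require that $\g$ act on $W$.

As in \cite{AGMR}, a component of multidegree $m$ has \emph{level} $1+\sum_\mu m_\mu$, so that $(p-1)$-form parameters have level $p$. A completion \emph{closes through level $\ell$} if the components of level at most $\ell$ of
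\begin{equation}\label{Delta}
\hat\Delta(U,V,V')=\big([\hat\cL_U,\hat\cL_V]-\hat\cL_{\hat\cL_UV}\big)V'
\end{equation}
vanish whenever the internal momenta of $U,V,V'$ lie in a common section.

Let $\g^{(j)}$ be the Kac-Moody algebra obtained by adding a chain of nodes $\delta_1,\dots,\delta_j$ to the diagram of $\g$. The node $\delta_1$ is joined to the nodes where $\lambda$ has Dynkin label one, and $\g^{(0)}=\g$. For $j\ge1$ we call $\g^{(j)}$ \emph{short} if no root contains $\delta_j$ with a coefficient larger than one. Equivalently, the diagram is of finite type and $\delta_j$ has Coxeter label one. Indeed, any other type has imaginary roots with full support and arbitrarily large coefficients \cite{Kac}. We regard $\g^{(0)}$ as short, and let $\ell_*$ be the largest $j$ for which $\g^{(j)}$ is short, possibly infinite.

\begin{theorem}
Let $d,\ell\ge1$. A completion closing through level $\ell$ exists if and only if
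\begin{equation}
\min(\ell,d)\le\ell_*\ .
\end{equation}
When it exists, it can be taken to be duality covariant and of first order in derivatives. If $d\le\ell_*$, it can be taken to close at all levels.
\end{theorem}

The nodes of Coxeter label one are all nodes of $A_r$, the three ends of $D_r$, and the ends of the longest legs of $E_6$ and $E_7$. Table \ref{tab} follows from this list. For the exceptional series $\g^{(j)}=E_{n+j}$, and the obstruction appears exactly at level $8-n$. Since $d=11-n$ in EFT, it is always present there. Only ordinary geometry and DFT admit a closed completion for every $d$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}\hline
$\g$ & $R$ & $\ell_*$\\ \hline
$\mathfrak{sl}(n)$ & $\bf n$ & $\infty$\\
$\mathfrak{so}(n,n)$ & $\bf 2n$ & $\infty$\\
$\mathfrak e_{n(n)}$, $3\le n\le7$ & $\bf(3,2)$, $\bf10$, $\bf16$, $\bf27$, $\bf56$ & $7-n$\\
$\mathfrak{sl}(2)\oplus\mathfrak{sl}(s)$, $s\ge4$ & $\bf(2,s)$ & $2$\\
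$\mathfrak{sl}(r)\oplus\mathfrak{sl}(s)$, $r,s\ge3$ & $\bf(r,s)$ & $1$\\
$\mathfrak{sl}(r)$, $r\ge6$ & $\Lambda^2\bf r$ & $1$\\
all other cases & & $0$\\ \hline
\end{tabular}
\caption{The last level at which closure is possible for large $d$. Isomorphic pairs $(\g,R)$ are identified.}\label{tab}
\end{table}

\section{The roots of the extended algebras}\label{sec:roots}

Let $\G=\g^{(d)}$, and let $\Lambda$ be the fundamental weight of the node $\delta_d$. If the Cartan matrix is degenerate we use its usual realization \cite{Kac}, and any choice of $\Lambda$ will do. For $i=0,\dots,d$ and a root $\alpha$, define
\begin{equation}
\varpi_i=\Lambda-\delta_d-\dots-\delta_{i+1}\ ,\qquad m_i(\alpha)=(\varpi_i,\alpha)\ .
\end{equation}
On simple roots, $m(\delta_j)=\varepsilon_j-\varepsilon_{j-1}$, while $m=\varepsilon_0$ on the nodes of $\g$ joined to $\delta_1$ and $m=0$ on the others. This has three consequences.
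\begin{itemize}
\item[(a)] The reflections in the $\delta_j$ generate all permutations of $m_0,\dots,m_d$.
\item[(b)] The coefficient of $\delta_j$ in $\alpha$ is $m_j+\dots+m_d$. Hence $\alpha$ is a root of $\g^{(j)}$ exactly when $m_{j+1}=\dots=m_d=0$. We call the coefficient of $\delta_1$ the level of $\alpha$.
\item[(c)] The sum $|m|=m_0+\dots+m_d$ is the grading by the nodes of $\g$ joined to $\delta_1$. Roots with $|m|=0$ have entries $0,\pm1$, and roots with $|m|=1$ have $m=\varepsilon_i$ for some $i$. The positive part of this grading is generated in degree one. So all entries are non-negative if $|m|>0$, and non-positive if $|m|<0$.
\end{itemize}
By (a) and (b), $\g^{(j)}$ is short exactly when none of its roots has an entry larger than one. This includes $j=0$, since $\lambda$ is minuscule. In particular $\g^{(j)}$ is short for all $j\le\ell_*$.

\begin{lemma}\label{lem:level}
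A root with $m_0\ge2$ has at least $\ell_*+1$ positive entries among $m_1,\dots,m_d$, and so has level at least $\ell_*+1$. If $d=\ell_*+1$, there is a root with $m=(2,1,\dots,1)$.
\end{lemma}

\begin{proof}
By (c), the entries of such a root are non-negative. Suppose that exactly $j$ of $m_1,\dots,m_d$ are positive. After permuting them, we get a root of $\g^{(j)}$ with $m_0\ge2$. Thus $j>\ell_*$.

For $d=\ell_*+1$, choose a root with smallest $|m|$ among those with an entry larger than one. By (c), it is the sum of a root with $m=\varepsilon_i$ and a root with all entries at most one. So one entry equals $2$ and the others are at most one. Move the $2$ to position $0$. The first statement shows that the others equal one.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $P=\ell_*+1$ be finite. There are weights $\sigma_1,\dots,\sigma_{P+1}$ of $R$ for which the numbers
\begin{equation}\label{eta}
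\eta_j=\sum_{i=1}^j\big(\beta-(\sigma_{j+1},\sigma_i)\big)
\end{equation}
satisfy $\eta_j\ge1$ for $j<P$, and $\eta_P=2$.
\end{lemma}

\begin{proof}
Work in $\g^{(P)}$, and put $L=(\Lambda,\Lambda)$ and $\hat\sigma=\varpi_0-(\lambda-\sigma)$. The roots of level one form the Weyl orbit of $\delta_1=\varpi_1-\varpi_0$ under $\mathfrak{sl}(P)\oplus\g$. They are therefore $\varpi_\mu-\hat\sigma$, with $\mu\ge1$. We have
\begin{equation}\label{products}
(\varpi_\mu,\varpi_\nu)=L-1+\delta_{\mu\nu}\ ,\quad(\varpi_\mu,\hat\sigma)=L-1\ ,\quad
(\hat\sigma,\hat\sigma')=L-1-\beta+(\sigma,\sigma')\ .
\end{equation}

The root $\alpha$ with $m=(2,1,\dots,1)$ has level $P$. Hence $\alpha=\gamma_1+\dots+\gamma_P$, where the $\gamma_j$ are roots of level one and all partial sums $\alpha_j$ are roots. Each $\mu$ occurs once, so after a permutation $\gamma_j=\varpi_j-\hat\sigma_j$. Set $\sigma_{P+1}=\lambda$. Equation (\ref{products}) gives
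\[
\eta_j=-(\gamma_{j+1},\alpha_j)\quad(j<P)\ ,\qquad\eta_P=m_0(\alpha)=2\ .
\]
For $j<P$, the root $\alpha_j$ lies in the finite-dimensional algebra $\g^{(j)}$ and has norm $2$. The root $\gamma_{j+1}$ also has norm $2$, and their sum has norm at most $2$. It follows that $\eta_j\ge1$.
\end{proof}

\section{The failure of closure for arbitrary completions}\label{sec:nogo}

Let $P=\ell_*+1$. We suppose that $d\ge P$ and that some completion closes through level $P$, and we derive a contradiction. This will prove the ``only if'' part of the theorem.

We only need polynomial parameters that depend on $x$ and on one internal coordinate $y=\la k,Y\ra$ at a time, with $k$ one of the $k_\sigma$. The only external vectors used are $e_\mu$ and $x^\mu e_\mu$. External indices are not summed in this section.

\subsection{The Cartan calculus implied by closure}

Write $U\circ V=\hat\cL_UV$ and $\{U,V\}=U\circ V+V\circ U$. Symmetrizing (\ref{Delta}) in $U$ and $V$ gives
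\begin{equation}\label{trivial}
\{U,V\}\circ V'=0\qquad\text{through level }P\ .
\end{equation}

For $1\le p\le P+1$, let $M_p\subset\bE$ be the subspace of multidegree $\varepsilon_1+\dots+\varepsilon_{p-1}$. It has level $p$, and $M_1=R$. Let $\cM_p$ be the space of $x$-independent functions of $y$ with values in $M_p$. For $a\in\cM_1$ and $p\le P$, we define three operators by
\begin{equation}\label{defs}
\begin{aligned}
D&:\cM_{p+1}\to\cM_p\ ,& c\circ e_p&=Dc\ ,\\
\iota_a&:\cM_p\to\cM_{p+1}\ ,& (x^pb)\circ a&=x^p\,(b\circ a)+\iota_ab\ ,\\
Q&:\cM_p\to\cM_p\ ,& (x^pb)\circ e_p&=-Qb\ .
\end{aligned}
\end{equation}
The targets follow from conservation of the multidegree. In the last line, the possible term $x^p(b\circ e_p)$ is absent. For $p\ge2$ its multidegree does not occur in $\bE$, and for $p=1$ it vanishes by (C4). Property (C4) also gives $Q=1$ on $\cM_1$. By (C2), $\iota_ab$ contains no derivatives of $a$.

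\begin{lemma}\label{lem:cartan}
For $a,a'\in\cM_1$, $b\in\cM_p$ and $c\in\cM_{p+1}$, the following identities hold:
\begin{align}
Q\{a,b\}&=D\iota_ab&&(1\le p\le P)\ ,\label{I1}\\
b\circ a&=-\iota_aDb&&(2\le p\le P)\ ,\label{I2}\\
D(1-Q)b&=0\ ,\qquad D^2c=0&&(2\le p\le P)\ ,\label{I3}\\
\cL_{Dc}\,a&=0&&(p=1)\ ,\label{I4}\\
a\circ\iota_{a'}b&=\iota_{a\circ a'}b+\iota_{a'}(a\circ b)&&(1\le p<P)\ .\label{I5}
\end{align}
\end{lemma}

\begin{proof}
Using (C2), (C3) and (\ref{defs}), we find
\begin{align*}
\{x^pb,a\}&=x^p\{a,b\}+\iota_ab\ ,&
\{x^pb,e_p\}&=(1-Q)b\ ,\\
\{x^{p-1}e_{p-1},b\}&=b+x^{p-1}Db\quad(p\ge2)\ ,&
\{c,e_p\}&=Dc\ .
\end{align*}
We insert these in (\ref{trivial}). The first, acting on $e_p$, gives (\ref{I1}). The one below it, acting on $a$, gives (\ref{I2}) at $x=0$. The two on the right, acting on $e_{p-1}$, give (\ref{I3}). The last one, for $p=1$ and acting on $a$, gives (\ref{I4}). Finally, (\ref{I5}) is $\hat\Delta(a,x^pb,a')=0$ at $x=0$. Every component used has level at most $P$.
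\end{proof}

If $Q=1$, equations (\ref{I1}) and (\ref{I2}) combine into the magic formula $a\circ b=D\iota_ab+\iota_aDb$ of \cite{Wang}. Here it has been derived for an unknown set of parameters.

\subsection{Removing auxiliary parameters and higher derivatives}

Expand the operators in internal derivatives:
\begin{equation}
D=D_0+F_k\partial_y+G_k\partial_y^2+\dots\ ,\qquad Q=Q_0+Q_k\partial_y+\dots\ .
\end{equation}
The coefficients $D_0,Q_0$ do not depend on $k$, and $F_k,Q_k$ are linear in $k$. This is where we use that the completion is the same on all sections. Any relation that is linear in $k$ and holds for all $k_\sigma$ holds on the whole of $R^*$.

From now on $a,b,c$ denote constant vectors. We write $i_ab$ for the constant vector $\iota_ab$. We define $H(k,a)$ by $(ya)\circ b=H(k,a)b$, so that $H=Z$ on $M_1$.

Equation (\ref{I4}), with constant $c$ and with $ya$ in place of $a$, gives $\la k,D_0c\ra=0$ for every $k$. Therefore
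\begin{equation}\label{D0}
D_0=0\quad\text{on }M_2\ .
\end{equation}
The lowest orders of (\ref{I3}) include
\begin{equation}\label{orders}
D_0F_k+F_kD_0=0\ ,\qquad F_k(1-Q_0)=D_0Q_k\ ,\qquad F_k^2+D_0G_k+G_kD_0=0\ ,
\end{equation}
where the last relation is for $k=k_\sigma$.

Higher up, $D_0$ need not vanish, because $W$ may contain Stueckelberg pairs. It may also contain parameters that never act on $R$. To discard both, let $K_1=M_1$ and $N_1=0$, and define
\begin{equation}
\begin{aligned}
K_{p+1}&=\{c\in M_{p+1}:D_0c=0\}\ ,\\
N_{p+1}&=\{c\in M_{p+1}:F_kc\in N_p\text{ for all }k\in R^*\}\ .
\end{aligned}
\end{equation}
We write $\equiv$ for equality modulo the appropriate $N_p$.

The first relation in (\ref{orders}) shows that $F_kK_{p+1}\subset K_p$. Together with (\ref{D0}), it gives $D_0M_{p+1}\subset N_p$ by induction on $p$. The other two relations then give
\begin{equation}\label{null}
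Q_0b\equiv b\quad(b\in M_p)\ ,\qquad F_{k_\sigma}^2c\equiv0\quad(c\in K_{p+1},\ p\ge2)\ .
\end{equation}

\begin{lemma}\label{lem:algebra}
Let $a\in R$ and $b\in K_p$, with $p\le P$. Then $i_ab\in K_{p+1}$. For $p=1$,
\begin{equation}\label{sym}
F_ki_ab=Y(k;a,b)=Y(k;b,a)\ .
\end{equation}
For $p\ge2$,
\begin{align}
F_ki_ab&\equiv H(k,a)b\ ,\label{Fi}\\
F_ki_ab+i_aF_kb&\equiv\la k,a\ra b\ .\label{Cl}
\end{align}
Moreover, $b\in K_p\cap N_p$ implies $i_ab\in N_{p+1}$.
\end{lemma}

\begin{proof}
For $p=1$ we have $K_2=M_2$. Equation (\ref{sym}) is (\ref{I1}) evaluated on the pairs $(ya,b)$ and $(a,yb)$.

For $p\ge2$, equations (\ref{I1}) and (\ref{I2}) give $Q(a\circ b-\iota_aDb)=D\iota_ab$. We evaluate this on three pairs.
\begin{itemize}
\item On $(a,b)$ the left side vanishes, by (C3) and $D_0b=0$. Hence $D_0i_ab=0$.
\item On $(ya,b)$ it reads $Q_0H(k,a)b=F_ki_ab$.
\item On $(a,yb)$ we have $\iota_a(yb)=y\,i_ab+c$ for some constant $c$, and the equation reads
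\[
Q_0\big(\la k,a\ra b-i_aF_kb\big)=F_ki_ab+D_0c\ .
\]
\end{itemize}
Equations (\ref{Fi}) and (\ref{Cl}) follow from (\ref{null}) and $D_0M_{p+1}\subset N_p$.

The last statement is trivial for $p=1$. If $b\in K_p\cap N_p$ with $p\ge2$, then $F_kb\in K_{p-1}\cap N_{p-1}$. By induction $i_aF_kb\in N_p$. Equation (\ref{Cl}) now shows that $F_ki_ab\in N_p$ for all $k$.
\end{proof}

\subsection{The obstruction}

Take the weights of Lemma \ref{lem:chain}, and set $k=k_{\sigma_{P+1}}$ and $a=a_{\sigma_{P+1}}$.

Consider first $P=1$, which includes $E_{7(7)}$, and let $b=a_{\sigma_1}$. Since $\eta_1=2$, the difference $\sigma_1-\sigma_2$ has norm $6$. It is neither zero nor a root, so $\la k,b\ra=0$ and $Z(k,b)=0$. Then $Y(k;a,b)=2b$ while $Y(k;b,a)=b$. This contradicts (\ref{sym}).

Now let $P\ge2$, and define
\begin{equation}
b_1=a_{\sigma_1}\ ,\qquad b_{j+1}=i_{a_{\sigma_{j+1}}}b_j\in K_{j+1}\qquad(j<P)\ .
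\end{equation}
Equation (\ref{I5}), with a first argument linear in $y$ and the other two constant, says that $H$ acts as a derivation on these products. By (\ref{eigen}),
\begin{equation}\label{Heig}
H(k_{\sigma_{j+1}},a_{\sigma_{j+1}})\,b_j=\eta_jb_j\qquad(j\le P)\ .
\end{equation}
For $j<P$, equations (\ref{sym}) and (\ref{Fi}) therefore give
\begin{equation}
F_{k_{\sigma_{j+1}}}b_{j+1}\equiv\eta_jb_j\ .
\end{equation}
For $j=1$ we used $\sigma_2\ne\sigma_1$, which holds because $\eta_1\ne-1$. All these $\eta_j$ are non-zero and $b_1\notin N_1$. By induction,
\begin{equation}\label{visible}
b_P\notin N_P\ .
\end{equation}

On the other hand, (\ref{Fi}) and (\ref{Heig}) give $F_ki_ab_P\equiv2b_P$. Apply $F_k$ once more. By (\ref{null}) we get $F_kb_P\equiv0$, and Lemma \ref{lem:algebra} then gives $i_aF_kb_P\equiv0$. Equation (\ref{Cl}) becomes
\begin{equation}
2b_P\equiv b_P\ ,
\end{equation}
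which contradicts (\ref{visible}). No completion closes through level $\ell_*+1$ when $d>\ell_*$.\hfill$\square$

\subsection{The $E_{8(8)}$ case and beyond}

For $E_{n(n)}$ with $n\ge8$, closure already fails in the internal sector \cite{BCKT,CP}. On parameters $a\,e^{y}$ and $b\,e^{sy}$, the failure is the matrix $-Z(k,Y(k;a,b))\,e^{(1+s)y}$, as recalled in (\ref{remainder}) below. It is non-zero for suitable $a,b$. One might try to cure it with new parameters that carry no external index.

\begin{proposition}
Let $\bE=R\oplus W_0$, and let $U\circ V=U^M\partial_MV+\cA(U)V$, where $\cA$ has constant coefficients and finite order. Suppose that every $\cA(U)$ preserves $W_0$, and that the $R$ component of $a\circ b$ is $\cL_ab$ for $R$-valued $a,b$. If $\cL$ fails to close on some one-dimensional section, so does $\circ$.
\end{proposition}

\begin{proof}
Assume that $\circ$ closes on all such sections. For constant $w\in W_0$ and $a,c\in R$,
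\[
0=\hat\Delta(w,a,yc)-y\,\hat\Delta(w,a,c)=-\la k,(\cA(w)a)_R\ra\,c\ .
\]
These $k$ span $R^*$, so constant elements of $W_0$ act trivially on $\bE/W_0$. Now take $U=a\,e^y$ and $V=b\,e^{-y}$. The bracket $U\circ V$ is constant, so its $W_0$ part does not contribute to the $R$ component of $\hat\Delta(U,V,c)$. That component is therefore $-Z(k,Y(k;a,b))c$, which is non-zero for some $k,a,b,c$.
\end{proof}

\section{The full generalized Lie derivative}\label{sec:full}

We now prove the ``if'' part of the theorem. We use the generalized Lie derivative of $\G=\g^{(d)}$, introduced in \cite{West} for $E_{11}$ and in \cite{CP} in general.

\subsection{Construction}

Let $\bV$ be the irreducible $\G$-module with highest weight $\Lambda$, and $\bV^*$ its graded dual. Define $\bZ$ and $\bY$ by (\ref{ZY}), with $(\G,\Lambda)$ in place of $(\g,\lambda)$. Both are $\G$-equivariant, and $\bZ(k,u)$ is a finite sum in $\G\oplus\mathbb R$.

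Grade $\bV$ by the number of roots $\delta_1$ subtracted from $\Lambda$. Level zero is $T$, with $e_\mu$ of weight $\varpi_\mu$. Level one is generated by a vector $e_0=a_\lambda$ of weight $\varpi_0$. This vector is a singlet of $\mathfrak{sl}(d)$ and has highest weight $\lambda$ under $\g$, so level one is $R$. The higher levels are obtained by acting with the generators $\bZ(e^\mu,a)$, which form the module $T^*\otimes R$. Here $e^\mu$ is the dual basis of $T^*$, and we also put $e^0=k_\lambda$.

The element $h_i=\bZ(e^i,e_i)$ acts on a weight $\varpi$ by $L-1-(\varpi_i,\varpi)$. It acts on the root space of $-\alpha$ by $m_i(\alpha)$. We use the eigenvalues of $h_1,\dots,h_d$ as the multidegree on $\bE=\bV$, and set
\begin{equation}\label{full}
\hat\cL_UV=U^\mu\partial_\mu V+U^M\partial_MV+\bZ(e^\mu,\partial_\mu U)V+\bZ(e^M,\partial_MU)V\ .
\end{equation}
Properties (C1)--(C3) follow from this description.

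To check (C4), consider the tensors $q\otimes k$ for which $\la q,\bY(k;\cdot,\cdot)\ra$ vanishes. They lie in a $\G$-submodule $\cal N$ of $\bV^*\otimes\bV^*$, the annihilator of $\bY$. This submodule contains $e^i\otimes e^j$ for $0\le i,j\le d$. Indeed, by the grading $|m|$ only the span of $e_0,\dots,e_d$ contributes to these pairings, and there $\bZ(e^i,e_j)e_l=-\delta^i_le_j$. Acting with $\g$, we see that $\cal N$ also contains $T^*\otimes R^*$ and $R^*\otimes T^*$.

It remains to consider $k,q\in R^*$. For arguments in $T\oplus R$, level counting shows that $\la q,\bY(k;u,v)\ra$ vanishes unless $u,v\in R$. On $R$, the operators $\bZ(k,u)$ and $Z(k,u)$ have the same part in $\g$, and their scalar parts agree by (\ref{products}). This proves (C4).

We also need that $\bS=T^*\oplus S$ is a section of $\bV$ whenever $S$ is a section of $R$. Take $k,q\in S$ and $X=\bZ(k,e_1)$. The relations just obtained and equivariance give
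\begin{equation}
X\cdot e^1=k\ ,\qquad X\,\bZ(e^\mu,a)b=\delta^\mu_1\,Y(k;a,b)\qquad(a,b\in R)\ .
\end{equation}
The vectors $\bZ(e^\mu,a)b$ span level two, so $X\cdot q=0$. Hence $k\otimes q=X\cdot(e^1\otimes q)$ belongs to $\cal N$, as required.

\subsection{Closure level by level}

Take $U=u\,e^{k\cdot z}$ and $V=v\,e^{q\cdot z}$, where $z=(x,Y)$ and $k,q\in\bS$. Equivariance and (\ref{section}) give
\begin{equation}
[\bZ(k,u),\bZ(q,v)]=\la q,u\ra\,\bZ(k,v)+\bZ(q,\bZ(k,u)v)\ .
\end{equation}
The transport terms in (\ref{Delta}) cancel by the section condition. What is left is the remainder found in \cite{CP}:
\begin{equation}\label{remainder}
[\hat\cL_U,\hat\cL_V]-\hat\cL_{\hat\cL_UV}=-e^{(k+q)\cdot z}\,\Sigma(k;u,v)\ ,\qquad
\Sigma(k;u,v)=\bZ\big(k,\bY(k;u,v)\big)\ .
\end{equation}
We claim that $\Sigma$ raises the level by at least $\ell_*+1$.

Let first $k=e^0$, and grade everything by $h_0$. This element is Weyl conjugate to $h_d$. So its eigenvalues on $\bV$ are integers $\ge-1$, and the value $-1$ occurs only on $e_0$. Every vector of degree zero is $Xe_0$, with $X\in\G$ of degree one.

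If $u$ and $v$ have degrees $j$ and $j'$, then $\Sigma$ has degree $j+j'+2$. This is less than $2$ in only three cases, and $\bY$ vanishes in each:
\begin{itemize}
\item For $u=v=e_0$, we have $\bY=h_0e_0+e_0=0$.
\item For $u=e_0$ and $v$ of degree zero, we have $\bY=h_0v=0$.
\item For $u=Xe_0$ and $v=e_0$, note that $X\cdot e^0=0$. Equivariance gives $\bZ(e^0,u)=[X,h_0]=-X$, and so $\bY=-u+u=0$.
\end{itemize}
Thus $\Sigma$ is a sum of root vectors of roots $-\alpha$ with $m_0(\alpha)\ge2$. The claim follows from Lemma \ref{lem:level}.

Next let $k\in\bS$ have a non-zero internal part. After a rescaling and a duality transformation, which preserves the level, we have $k=e^0+q$ with $q\in T^*$. This is the image of $e^0$ under $\exp\bZ(q,e_0)\in SL(d+1)$. Conjugation by this element never lowers the level, so the claim holds for $k$. It extends to purely external $k$ by continuity.

Since $\bV$ starts at level zero, (\ref{full}) closes through level $\ell_*$. If $d\le\ell_*$, Lemma \ref{lem:level} shows that there is no root with $m_0\ge2$. Then $\Sigma=0$ and the derivative closes at all levels. This completes the proof of the theorem.\hfill$\square$

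\subsection{Including constrained parameters}

The obstruction disappears if the space of parameters may depend on the section. The mechanism is known from $E_{8(8)}$ \cite{HS,HSLeibniz} and $E_{11}$ \cite{BKS}. We include the argument to show that this hypothesis cannot be dropped.

Let $\mathfrak a$ be the span of all $\Sigma(k;u,v)$ with $k\in\bS$. By (\ref{section}) and equivariance, $\mathfrak a$ annihilates $\bS$ and is normalized by every $\bZ(k,u)$ with $k\in\bS$. In particular it is a subalgebra. For pairs $(U,\chi)$ with $\chi$ valued in $\mathfrak a$, set ${\cal D}=\hat\cL_U+\chi$. Equation (\ref{remainder}) gives $[{\cal D},{\cal D}']=\hat\cL_{{\cal D}U'}+\chi''$, where
\begin{equation}
\begin{aligned}
\chi''={}&U^{\mathbb M}\partial_{\mathbb M}\chi'-U'^{\mathbb M}\partial_{\mathbb M}\chi
+[\bZ(e^{\mathbb M},\partial_{\mathbb M}U)+\chi,\chi']\\
&-[\partial_{\mathbb M}\chi,\bZ(e^{\mathbb M},U')]
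-\bZ\big(e^{\mathbb M},\bY(e^{\mathbb N};\partial_{\mathbb M}\partial_{\mathbb N}U,U')\big)\ .
\end{aligned}
\end{equation}
The indices $\mathbb M,\mathbb N$ run over a basis of $\bS$, and every term lies in $\mathfrak a$.

We may therefore define $(U,\chi)\circ(U',\chi')=({\cal D}U',\chi'')$. In terms of operators this is $(U,{\cal D})\circ(U',{\cal D}')=({\cal D}U',[{\cal D},{\cal D}'])$, which closes at all levels by the Jacobi identity. The new parameters have at least $\ell_*+1$ external indices. On the chosen section the bracket satisfies (C1)--(C4), but $\mathfrak a$ changes with $S$.

\section{Contact with 11-dimensional supergravity}\label{sec:11d}

For the exceptional series, $\g^{(P)}$ is $E_8$ for every $n$. The root used in Lemma \ref{lem:chain} is the generator of the dual graviton $h_{y,y\cdots}$ in eight dimensions, of which $8-n$ are external. The element $b_P$ has the quantum numbers of its gauge parameter
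\begin{equation}
\tau_{y,\,y\,m_2\dots m_n\,\mu_1\dots\mu_{7-n}}\ .
\end{equation}
The operator $H(k,a)$ in Section \ref{sec:nogo} is the dilatation of $y$, and its eigenvalue $2$ counts the two indices $y$. The Cartan calculus allows at most one such index, as for a differential form.

This also explains why all sections had to be considered together. For $n\le6$, the bracket on $T\oplus\Lambda^2T^*\oplus\Lambda^5T^*$ over the $(d+n)$-dimensional space-time closes for any $d$ \cite{Baraglia}. It omits $\tau$, which is not needed on the M-theory section. A derivative that works on every section cannot omit it, because (\ref{visible}) shows that some sequence of momenta detects it.

For $E_{7(7)}$, the lowest part of $\mathfrak a$ is spanned by $\bZ(e^\mu,\omega^{-1}k)$ with $k\in S$, where $\omega$ is the symplectic invariant. It shifts $V^M$ by a multiple of $V^\mu\omega^{MN}\chi_{\mu N}$, with the index $N$ along the section. This is the constrained one-form parameter of \cite{HS}.

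\section{Conclusions}\label{sec:concl}

We have found the exact depth to which a generalized Lie derivative with unconstrained parameters can close. It is read off from the Dynkin diagram, and equals $7-n$ for $E_{n(n)}$ with $d>7-n$. The obstructions met in \cite{AGMR} survive the addition of any tower of such parameters and of any higher derivative terms. A fixed background connection does not help either if the vanishing connection is allowed, since that case is a completion in our sense. There is no conflict with the gauged derivative of \cite{AGMR}, where constant parameters act through the gaugings and (C3) does not hold.

The theorem concerns field-independent brackets that close exactly. It does not cover connections that transform together with the parameters, as in \cite{Rosabal}, nor restrictions on the parameters themselves. It would be interesting to extend the argument to brackets that close only up to homotopy, and to structure algebras that are not simply laced.

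\begin{thebibliography}{99}\small
\bibitem{DFT} W.~Siegel, hep-th/9305073; C.~Hull and B.~Zwiebach, arXiv:0904.4664.
\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, \emph{$E_{d(d)}\times\mathbb R^+$ generalised geometry, connections and M theory}, arXiv:1112.3989.
\bibitem{BCKT} D.~S.~Berman, M.~Cederwall, A.~Kleinschmidt and D.~C.~Thompson, \emph{The gauge structure of generalised diffeomorphisms}, arXiv:1208.5884.
\bibitem{AGMR} G.~Aldazabal, M.~Gra\~na, D.~Marqu\'es and J.~A.~Rosabal, \emph{The gauge structure of Exceptional Field Theories and the tensor hierarchy}, arXiv:1312.4549.
\bibitem{HS} O.~Hohm and H.~Samtleben, \emph{Exceptional Field Theory II: $E_{7(7)}$}, arXiv:1312.4542; \emph{III: $E_{8(8)}$}, arXiv:1406.3348.
\bibitem{HSdual} O.~Hohm and H.~Samtleben, \emph{The dual graviton in duality covariant theories}, arXiv:1807.07150.
\bibitem{CEK} M.~Cederwall, J.~Edlund and A.~Karlsson, \emph{Exceptional geometry and tensor fields}, arXiv:1302.6736.
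\bibitem{Wang} O.~Hohm and Y.-N.~Wang, arXiv:1501.01600; Y.-N.~Wang, \emph{Generalized Cartan calculus in general dimension}, arXiv:1504.04780.
\bibitem{HMVW} O.~Hul\'ik, E.~Malek, F.~Valach and D.~Waldram, \emph{Y-algebroids and $E_{7(7)}\times\mathbb R^+$-generalised geometry}, arXiv:2308.01130.
\bibitem{West} P.~West, \emph{Generalised space-time and gauge transformations}, arXiv:1403.6395.
\bibitem{BKS} G.~Bossard, A.~Kleinschmidt and E.~Sezgin, \emph{A master exceptional field theory}, arXiv:2103.13411.
\bibitem{CP} M.~Cederwall and J.~Palmkvist, \emph{Extended geometries}, arXiv:1711.07694.
\bibitem{BBH} X.~Bekaert, N.~Boulanger and M.~Henneaux, \emph{Consistent deformations of dual formulations of linearized gravity: a no-go result}, hep-th/0210278.
\bibitem{Leibniz} A.~Kotov and T.~Strobl, arXiv:1812.08611; R.~Bonezzi and O.~Hohm, \emph{Leibniz gauge theories and infinity structures}, arXiv:1904.11036.
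\bibitem{Baraglia} D.~Baraglia, \emph{Leibniz algebroids, twistings and exceptional generalized geometry}, arXiv:1101.0856.
\bibitem{BCKPS} G.~Bossard, M.~Cederwall, A.~Kleinschmidt, J.~Palmkvist and H.~Samtleben, \emph{Generalised diffeomorphisms for $E_9$}, arXiv:1708.08936.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{HSLeibniz} O.~Hohm and H.~Samtleben, \emph{Leibniz-Chern-Simons theory and phases of exceptional field theory}, arXiv:1805.03220.
\bibitem{Rosabal} J.~A.~Rosabal, \emph{On the exceptional generalised Lie derivative for $d\ge7$}, arXiv:1410.8148; M.~Cederwall and J.~A.~Rosabal, \emph{$E_8$ geometry}, arXiv:1504.04843.
\end{thebibliography}

\end{document}
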